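\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{counterexample}[theorem]{Counterexample}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand\R{\mathbb R}
\newcommand\HH{\mathbb H}
\newcommand\KK{\mathbb K}
\newcommand\F{\mathcal F}
\newcommand\EE{\mathcal E}
\newcommand\K{\mathcal K}
\newcommand\CC{\mathcal C}
\newcommand\T{\mathfrak T}
\newcommand\Lp[1]{\mathrm L^{#1}}
\newcommand\dz{\mathfrak d_0}
\newcommand\norm[1]{\lVert #1\rVert}
\newcommand\un{\mathbf 1}
\newcommand\E{\operatorname{E}}
\newcommand\prob{\operatorname{P}}
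\newcommand\dom{\operatorname{dom}}
\renewcommand\epsilon{\varepsilon}

\title{Almost periodic solutions to semilinear stochastic equations:
the optimal range of Lipschitz constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Keywords: metric dynamical system; Wiener shift; nonexpansive cocycle;
stochastic evolution equation; almost periodic solution; Massera criterion

\tableofcontents

\begin{abstract}
We consider almost periodic semilinear stochastic equations in a Hilbert space
whose semigroup is bounded by $Me^{-\delta t}$ and whose drift and diffusion
have Lipschitz constants $a$ and $b$. If $2Ma+M^2b^2<2\delta$, there is a unique
bounded solution, and it is $\theta$-almost periodic and almost periodic in path
distribution. If $2Ma+M^2b^2=2\delta$, such a solution exists if, and only if,
some solution on a half-line is bounded in probability. Both statements are
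optimal for all values of the constants. They follow from a theorem on invariant
sections of nonexpansive random cocycles, which needs neither compactness nor
moments.
\end{abstract}

\section{Introduction}

Whether a bounded solution forces the existence of an almost periodic one is
among the oldest questions on differential equations with almost periodic
coefficients. The answer is positive for linear systems with a constant matrix
(Bohr and Neugebauer) and, in the linear case, under Favard's separation
condition. It is negative in general, see \cite{OT}.

For stochastic equations, almost periodicity in square mean is too much to ask
\cite{MRF}, and most results concern almost periodicity in distribution, see for
instance Da Prato and Tudor \cite{DT}. A stronger property, in which the noise
is shifted together with time, was introduced by Zhang and Zheng \cite{ZZ} and
developed by Raynaud de Fitte \cite{RdF} under the name of $\theta$-almost
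periodicity. The main theorem of \cite{RdF} deals with the equation
\begin{equation}\label{eq:sde}
dX(t)=\bigl(AX(t)+F(t,X(t))\bigr)\,dt+G(t,X(t))\,dW(t)
\end{equation}
in a Hilbert space. Suppose that $A$ generates a semigroup bounded by
$Me^{-\delta t}$, and that $F$ and $G$ are almost periodic in $t$ and Lipschitz
in $x$, with constants $a$ and $b$. When $M=1$ and the Lipschitz constants are
small enough, \cite[Theorem 5.5]{RdF} provides a unique bounded solution, which
is $\theta$-almost periodic and almost periodic in path distribution.

That proof uses the contraction principle, as do those of Kamenskii, Mellah and
Raynaud de Fitte \cite{KMRF} (for $M=1$) and of Cheban and Liu \cite{CL} (for
any $M$). The estimate behind these works requires
\begin{equation}\label{eq:old}
M^2\Bigl(\frac{2a^2}{\delta^2}+\frac{b^2}{\delta}\Bigr)<1,
\end{equation}
usually written with a single Lipschitz constant. Another approach relies on
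strict dissipativity, see Cheng and Liu \cite{ChL} for variational equations and
Feng, Qu and Zhao \cite{FQZ} for quasi-periodic equations in $\R^d$. Finally,
Liu and Wang \cite{LW} obtain almost periodicity in distribution in $\R^d$ from
an $\Lp2$-bounded solution and a separation condition.

We determine here the exact range of $(M,\delta,a,b)$ in which such results
hold. It is governed by the sign of
\[
\Delta=2\delta-2Ma-M^2b^2 .
\]
\begin{itemize}
\item If $\Delta>0$, there is exactly one solution on $\R$ which is bounded in
probability. It is $\theta$-almost periodic in square mean and almost periodic
in path distribution.
\item If $\Delta=0$, there may be no bounded solution. But as soon as one
solution on a half-line is bounded in probability, there is a solution which is
$\theta$-almost periodic and almost periodic in path distribution.
\item If $\Delta<0$, this criterion fails too: there is an equation with an
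$\Lp2$-bounded solution on $\R$, none of whose solutions has almost periodic
one-dimensional distributions.
\end{itemize}
See Theorem \ref{theo:main} and Counterexamples \ref{cex:critical} and
\ref{cex:super}, which cover all values of the four constants. For comparison,
\eqref{eq:old} forces $\Delta>\delta/2$. When $M=1$, the inequality $\Delta>0$
is the usual strict dissipativity condition, and the first statement is then
close to the results of \cite{ChL,FQZ}. To our knowledge, its extension to $M>1$
and the other two statements are new. The second one is the most delicate. It is
a special case of Theorem \ref{theo:massera}, in which the semigroup need not be
stable and the coefficients need not be small.

The limit case has deterministic antecedents. A periodic nonexpansive system in
a Hilbert space which has a bounded trajectory has a periodic one, by the
theorem of Browder and Petryshyn \cite{BP}. In the almost periodic case, the
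results known to us assume either a relatively compact trajectory (Ishii
\cite{Ishii}, see also \cite{HM}) or a cocycle of isometries (the generalization
of the Gottschalk--Hedlund theorem by Coronel, Navas and Ponce \cite{CNP}).
Neither assumption is available for \eqref{eq:sde}. Our Theorem
\ref{theo:section} dispenses with both. Its proof borrows the idea of an
asymptotic center from Edelstein \cite{Edelstein}, and the combination of
centers with minimality from \cite{CNP}. Since we assume no moments, we look for
the center after embedding probability measures in a reproducing kernel Hilbert
space \cite{BTA}. To pass from $M=1$ to arbitrary $M$, we use a noncoercive
quadratic Lyapunov function of the kind considered by Datko \cite{Datko}.

The plan is the following. Section \ref{sec:setting} fixes the framework.
Section \ref{sec:sections} constructs continuous invariant sections for
nonexpansive random cocycles. Section \ref{sec:sde} applies this construction to
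\eqref{eq:sde}, and Section \ref{sec:optimal} contains the counterexamples.

\section{General setting}\label{sec:setting}

Throughout, $\HH$ is a separable real Hilbert space, and
$(\Omega,\F,\prob,\theta)$ is a metric dynamical system: $(\theta_t)_{t\in\R}$
is a group of transformations of $\Omega$ which preserve $\prob$. We are also
given a filtration $(\F_t)_{t\in\R}$, augmented by the null sets, such that
\begin{equation}\label{eq:filtration}
\theta_s^{-1}\F_t=\F_{t+s}\quad(s,t\in\R),\qquad
\bigcap_{t\in\R}\F_t\ \text{ is $\prob$-trivial}.
\end{equation}
We write $\EE_t=\Lp0(\Omega,\F_t;\HH)$. This space is complete for the distance
$\dz(\xi,\eta)=\E(\norm{\xi-\eta}\wedge1)$, which metrizes convergence in
probability. The norm of $\Lp2(\Omega;\HH)$ is denoted by $\norm{\cdot}_2$.

A family $(\xi_i)$ is \emph{bounded in probability} if
$\sup_i\prob(\norm{\xi_i}>R)\to0$ as $R\to\infty$, or equivalently if
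$\sup_i\E(\epsilon\norm{\xi_i}\wedge1)\to0$ as $\epsilon\to0$. In infinite
dimension this is weaker than tightness. Conditional expectations of nonnegative
variables are used without integrability assumption. As
$r\mapsto\sqrt r\wedge1$ is concave and nondecreasing, for any nonnegative
$\F_s$-measurable variable $\rho$ we have
\begin{equation}\label{eq:jensen}
\E[\norm{\zeta}^2\mid\F_s]\le\rho^2
\quad\Longrightarrow\quad
\E(\norm\zeta\wedge1)\le\E(\rho\wedge1).
\end{equation}

\paragraph{Almost periodicity}
Almost periodicity of a continuous function from $\R$ to a metric space is
understood in Bohr's sense. It is preserved by composition with a continuous map
between complete metric spaces. The translates of a process $X$ are defined by
$\T_sX(t)=X(t+s)\circ\theta_{-s}$. The notions (a), (b), (c) below are taken
from \cite{RdF}, where (d) appears as Condition (C)$'$.

\begin{definition}\label{def:ap}
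Let $X=(X(t))_{t\in\R}$ be a process with continuous paths in $\HH$. Endow
$\mathrm C(\R;\HH)$ with the compact-open topology.
\begin{enumerate}[(a)]
\item $X$ is \emph{$\theta$-almost periodic} if $(t,s)\mapsto\T_sX(t)$ is
continuous for $\dz$ and, for each $\epsilon>0$, the numbers $\tau$ such that
$\sup_t\dz(\T_\tau X(t),X(t))\le\epsilon$ form a relatively dense set. Replacing
$\dz$ by the distance of $\Lp2$ gives $\theta$-almost periodicity \emph{in
square mean}.
\item $X$ is \emph{$\theta$-$\tau$-periodic} if $\T_\tau X=X$, and
\emph{$\theta$-stationary} if this holds for all $\tau$.
\item $X$ is \emph{almost periodic in one-dimensional distribution} (APOD) if
the law of $X(s)$ is an almost periodic function of $s$. It is \emph{almost
periodic in path distribution} (APPD) if the same is true of the law of $\T_sX$
on $\mathrm C(\R;\HH)$.
\item $X$ is \emph{$\theta$-almost periodic in path space} if $s\mapsto\T_sX$ is
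almost periodic with values in $\Lp0(\Omega;\mathrm C(\R;\HH))$.
\end{enumerate}
\end{definition}

Property (d) implies APPD, by taking laws. It also implies $\theta$-almost
periodicity, because $\dz(\T_\tau X(t),X(t))=\dz(\T_{t+\tau}X(0),\T_tX(0))$.
Each of these properties implies APOD. By Prokhorov's theorem, the laws of an
APOD process are uniformly tight, so that the process is bounded in probability.

\paragraph{Nonexpansive random cocycles}
Let $(\Sigma,d)$ be a compact metric space with a continuous flow
$(\vartheta_t)_{t\in\R}$ which is \emph{minimal}: no nonempty proper closed
subset is invariant. Limit sets are closed and invariant, so every forward or
backward half-orbit is dense.

\begin{definition}\label{def:cocycle}
A \emph{nonexpansive random cocycle} is a family of maps
$\varphi(t,\sigma):\EE_0\to\EE_t$, for $t\ge0$ and $\sigma\in\Sigma$, with the
following properties, where
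$\Phi(t,\sigma)\xi=(\varphi(t,\sigma)\xi)\circ\theta_{-t}\in\EE_0$:
\begin{enumerate}[(C1)]
\item $\Phi(t+s,\sigma)=\Phi(t,\vartheta_s\sigma)\circ\Phi(s,\sigma)$ for all
$s,t\ge0$;
\item for fixed $t$ and $\xi$, the map $\sigma\mapsto\varphi(t,\sigma)\xi$ is
continuous in probability;
\item $\E[\norm{\varphi(t,\sigma)\xi-\varphi(t,\sigma)\eta}^2\mid\F_0]
\le\norm{\xi-\eta}^2$ for all $\xi,\eta\in\EE_0$.
\end{enumerate}
An \emph{invariant section} is a map $u:\Sigma\to\EE_0$ such that
$\Phi(t,\sigma)u(\sigma)=u(\vartheta_t\sigma)$ for all $t\ge0$ and
$\sigma\in\Sigma$.
\end{definition}

No stochastic flow is required, and no uniformity in $\xi$ is assumed in (C2).

\section{Invariant sections for nonexpansive random cocycles}
\label{sec:sections}

\subsection{The center of a Gaussian mixture}

The kernel $k(x,y)=\exp(-\norm{x-y}^2/2)$ is positive definite on $\HH$. Let
$\KK$ be its reproducing kernel Hilbert space, and set $k_x=k(x,\cdot)$. Thus
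$\KK$ is a separable Hilbert space of continuous functions on $\HH$, the map
$x\mapsto k_x$ is continuous, $\norm{k_x}_\KK=1$, and
$m(y)=\langle m,k_y\rangle_\KK$ for $m\in\KK$. Let $\CC$ be the closed convex
hull of $\{k_x;\,x\in\HH\}$. Its elements take their values in $[0,1]$. The
function
\[
V(m)=\sup_{y\in\HH}m(y)
\]
is convex and $1$-Lipschitz on $\KK$.

\begin{lemma}[Center]\label{lem:center}
If $m\in\CC$ and $V(m)>7/8$, then $m$ attains its supremum at a unique point
$c(m)$, and
\begin{equation}\label{eq:center}
\norm{y-c(m)}^2\le16\bigl(V(m)-m(y)\bigr)\qquad\text{whenever }m(y)>7/8 .
\end{equation}
The map $c$ is continuous on $\{m\in\CC;\,V(m)>7/8\}$.
\end{lemma}

\begin{proof}
The second derivative of $k_x$ at $y$, along a unit vector $e$, satisfies
\[
\partial_e^2k_x=\bigl(\langle y-x,e\rangle^2-1\bigr)k_x
\le-2k_x\log k_x-k_x\le2-3k_x .
\]
If $z$ lies on the segment $[y,y']$, we also have
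\[
k_x(z)\ge\min\{k_x(y),k_x(y')\}\ge k_x(y)+k_x(y')-1 .
\]
In both displays, the inequality between the extreme terms passes to a finite
convex combination $m$ of the $k_x$. If $m(y)>7/8$ and $m(y')>7/8$, it follows
that $m>3/4$ on $[y,y']$, and then that $\partial_e^2m\le-1/4$ on this segment.
Hence
\begin{equation}\label{eq:concave}
V(m)\ge m\Bigl(\frac{y+y'}2\Bigr)\ge\frac{m(y)+m(y')}2+\frac{\norm{y-y'}^2}{32}.
\end{equation}
By approximation, \eqref{eq:concave} holds for every $m\in\CC$ such that
$m(y),m(y')>7/8$. Therefore maximizing sequences are Cauchy and the maximizer is
unique. Taking $y'=c(m)$ gives \eqref{eq:center}. Finally,
$m(c(m'))\ge V(m)-2\norm{m-m'}_\KK$, so \eqref{eq:center} yields
$\norm{c(m')-c(m)}^2\le32\norm{m-m'}_\KK$ for $m'$ close to $m$.
\end{proof}

\subsection{From a bounded orbit to a continuous section}

\begin{theorem}[Continuous invariant sections]\label{theo:section}
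Let $\varphi$ be a nonexpansive random cocycle. Assume that, for some
$\sigma_0\in\Sigma$ and $\xi_0\in\EE_0$, the family
$x(t)=\Phi(t,\sigma_0)\xi_0$, $t\ge0$, is bounded in probability. Then $\varphi$
has a continuous invariant section $u:\Sigma\to\EE_0$. If
$\sup_t\norm{x(t)}_2<\infty$, this section satisfies
$\sup_\sigma\norm{u(\sigma)}_2<\infty$.
\end{theorem}

\begin{proof}
Dividing the norm of $\HH$ by a large constant does not affect (C1)--(C3). We
may therefore assume that
\begin{equation}\label{eq:scale}
\inf_{t\ge0}\E k(x(t),0)>7/8 .
\end{equation}
Since $r\mapsto e^{-r/2}$ is convex and decreasing, (C3) implies
\begin{equation}\label{eq:kmono}
\E\bigl[k(\varphi(s,\sigma)\xi,\varphi(s,\sigma)\eta)\mid\F_0\bigr]
\ge k(\xi,\eta).
\end{equation}

\emph{Step 1: limit sets.}
We work in the Hilbert space $\mathcal L=\Lp2(\Omega,\F_0;\KK)$. For
$m\in\mathcal L$ and $\xi\in\EE_0$, we write $m(\xi)$ for the random variable
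$\langle m,k_\xi\rangle_\KK$. For $B\in\F_0$, the functional
$m\mapsto\E[\un_B\,m(\xi)]$ is linear and continuous on $\mathcal L$. The sets
\[
I(\sigma,\epsilon)=\{t\ge1/\epsilon;\ d(\vartheta_t\sigma_0,\sigma)<\epsilon\}
\]
are nonempty by minimality. Let $\K(\sigma,\epsilon)$ be the closed convex hull
in $\mathcal L$ of $\{k_{x(t)};\,t\in I(\sigma,\epsilon)\}$, and let
\[
\K_\sigma=\bigcap_{\epsilon>0}\K(\sigma,\epsilon).
\]
This set is nonempty, convex and weakly compact. Each $m\in\K_\sigma$ takes its
values in $\CC$, and $\E m(0)>7/8$ by \eqref{eq:scale}. If
$d(\sigma',\sigma)<\epsilon/2$, then $\K_{\sigma'}\subset\K(\sigma,\epsilon)$.
Consequently,
\begin{equation}\label{eq:closedgraph}
\sigma_n\to\sigma,\quad m_n\in\K_{\sigma_n},\quad m_n\rightharpoonup m
\quad\Longrightarrow\quad m\in\K_\sigma .
\end{equation}

\emph{Step 2: going backwards.}
We claim that, for $s\ge0$ and $m'\in\K_{\vartheta_s\sigma}$, there exists
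$m\in\K_\sigma$ such that
\begin{equation}\label{eq:pullback}
\E\bigl[(m'\circ\theta_s)(\varphi(s,\sigma)\xi)\mid\F_0\bigr]\ge m(\xi)
\qquad\text{for every }\xi\in\EE_0 .
\end{equation}
Indeed, $m'$ is the limit in $\mathcal L$ of finite convex combinations
$m'_n=\sum_ip_{n,i}k_{x(t_{n,i}+s)}$, where $t_{n,i}\to\infty$ and
$\sigma_{n,i}:=\vartheta_{t_{n,i}}\sigma_0\to\sigma$, uniformly in $i$. Along a
subsequence, $m_n=\sum_ip_{n,i}k_{x(t_{n,i})}$ converges weakly to some
$m\in\K_\sigma$. By (C1),
\[
x(t_{n,i}+s)\circ\theta_s=\varphi(s,\sigma_{n,i})x(t_{n,i}).
\]
Using \eqref{eq:kmono} at the points $\sigma_{n,i}$, and the bound
$|k(x,y)-k(x,y')|\le\norm{y-y'}\wedge1$, we get, for $B\in\F_0$,
\[
\E\bigl[\un_B\,(m'_n\circ\theta_s)(\varphi(s,\sigma)\xi)\bigr]
\ge\E[\un_B\,m_n(\xi)]
-\max_i\dz\bigl(\varphi(s,\sigma_{n,i})\xi,\varphi(s,\sigma)\xi\bigr).
\]
The last term tends to $0$ by (C2), and \eqref{eq:pullback} follows.

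Let $\xi$ run over the constants of a countable dense subset of $\HH$ in
\eqref{eq:pullback}. We obtain $\E[V(m')\circ\theta_s\mid\F_0]\ge V(m)\ge0$.
Setting $J(m)=\E[V(m)^2]$, we deduce
\begin{equation}\label{eq:gain}
J(m')\ge J(m)+\E\bigl[(V(m')\circ\theta_s-V(m))^2\bigr].
\end{equation}

\emph{Step 3: the height of the minimizers is constant.}
On the closed convex set of $\CC$-valued elements of $\mathcal L$, the
functional $J$ is convex and continuous, hence weakly lower semicontinuous. Let
$j(\sigma)$ be its minimum on $\K_\sigma$, and let $\mathcal M_\sigma$ be the
convex set where this minimum is attained. By \eqref{eq:closedgraph}, $j$ is
lower semicontinuous. By \eqref{eq:gain}, $j(\vartheta_s\sigma)\ge j(\sigma)$
for $s\ge0$. Thus, for each $\sigma$, the closed set $\{j\le j(\sigma)\}$
contains the backward half-orbit of $\sigma$, and is equal to $\Sigma$. This
shows that $j$ is constant.

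If $m_1,m_2\in\mathcal M_\sigma$, the convexity of $V$ and the strict convexity
of the square give $V(m_1)=V(m_2)$ a.s. Call this $\F_0$-measurable variable
$V_\sigma$. Now take $m'\in\mathcal M_{\vartheta_s\sigma}$ in Step 2. Since $j$
is constant, \eqref{eq:gain} shows that $m\in\mathcal M_\sigma$ and that
$V_{\vartheta_s\sigma}\circ\theta_s=V_\sigma$. Consequently
$V_\sigma=V_{\vartheta_{-s}\sigma}\circ\theta_{-s}$ is $\F_{-s}$-measurable for
every $s\ge0$. By \eqref{eq:filtration}, it is a.s.\ equal to a constant, which
must be $\nu=\sqrt j$. Moreover $\nu\ge\E m(0)>7/8$.

\emph{Step 4: the section.}
By Step 3, Lemma \ref{lem:center} applies almost surely to every
$m\in\mathcal M_\sigma$, and $c(m)\in\EE_0$. If $m_1,m_2\in\mathcal M_\sigma$,
both functions are bounded by $\nu$, and their average takes the value $\nu$ at
its center. This point is therefore the center of both $m_1$ and $m_2$. We can
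thus define
\[
u(\sigma)=c(m),\qquad m\in\mathcal M_\sigma .
\]
Let $m'\in\mathcal M_{\vartheta_s\sigma}$, and let $m\in\mathcal M_\sigma$ be
given by Step 2. Applying \eqref{eq:pullback} to $\xi=u(\sigma)$, we see that
the variable $(m'\circ\theta_s)(\varphi(s,\sigma)u(\sigma))$ has expectation at
least $\nu$. As it is bounded by $\nu$, it equals $\nu$ a.s. By uniqueness of
the center, $\varphi(s,\sigma)u(\sigma)=u(\vartheta_s\sigma)\circ\theta_s$. So
$u$ is invariant.

To prove continuity, let $\sigma_n\to\sigma$ and
$m_n\in\mathcal M_{\sigma_n}$. We may pass to a subsequence such that
$m_n\rightharpoonup m$. By \eqref{eq:closedgraph} and the weak lower
semicontinuity of $J$, we have $m\in\mathcal M_\sigma$. The nonnegative
variables $\nu-m_n(u(\sigma))$ then satisfy
\[
\E[\nu-m_n(u(\sigma))]\longrightarrow\E[\nu-m(u(\sigma))]=0 .
\]
By \eqref{eq:center}, $u(\sigma_n)=c(m_n)$ converges in probability to
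$u(\sigma)$.

\emph{Step 5: moments.}
An element of $\mathcal M_\sigma$ is the a.s.\ limit of convex combinations
$m_n=\sum_ip_{n,i}k_{x(t_{n,i})}$, so that $m_n(u(\sigma))\to\nu$ a.s. We have
$(1+e^{-2})/2<7/8$. Hence, when $m_n(u(\sigma))>7/8$, the indices $i$ such that
$\norm{x(t_{n,i})-u(\sigma)}\le2$ have total weight at least $1/2$. Therefore
\[
\bigl(\norm{u(\sigma)}-2\bigr)_+^2
\le2\liminf_n\sum_ip_{n,i}\norm{x(t_{n,i})}^2 ,
\]
and Fatou's lemma gives the last assertion.
\end{proof}

\begin{remark}
When $\Omega$ is a single point, Theorem \ref{theo:section} says that a
nonexpansive cocycle on $\HH$ over a minimal flow has a continuous invariant
section as soon as it has a bounded forward orbit. For flows, this extends the
Hilbert space theorem of \cite{CNP} from isometries to nonexpansive maps.
\end{remark}

\section{Application to stochastic differential equations}\label{sec:sde}

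Let $\mathbb U$ be a separable Hilbert space and $Q$ a nonnegative trace class
operator on $\mathbb U$. From now on, $\Omega$ is the space of continuous paths
$\omega:\R\to\mathbb U$ with $\omega(0)=0$, and $\prob$ makes
$W(t,\omega)=\omega(t)$ a two-sided $Q$-Wiener process. We use the Wiener shift
$\theta_s\omega=\omega(s+\cdot)-\omega(s)$, and $\F_t$ is generated by the null
sets and the increments of $W$ before time $t$. Then \eqref{eq:filtration}
holds, by Kolmogorov's zero-one law.

In \eqref{eq:sde}, $A$ generates a $C_0$-semigroup $(S(t))_{t\ge0}$ on $\HH$.
The coefficients $F$ and $G$ are defined on $\R\times\HH$ and take their values
respectively in $\HH$ and in the space of Hilbert--Schmidt operators from
$Q^{1/2}\mathbb U$ to $\HH$. We consider the following hypotheses.
\begin{enumerate}[(H1)]
\item $\norm{S(t)}\le Me^{-\delta t}$ for all $t\ge0$, with $M\ge1$ and
$\delta>0$.
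\item $\norm{F(t,x)-F(t,y)}\le a\norm{x-y}$ and
$\norm{G(t,x)-G(t,y)}\le b\norm{x-y}$ for all $t,x,y$. The constants $a,b\ge0$
are upper bounds, and we take $a+b>0$.
\item For every $x\in\HH$, the functions $F(\cdot,x)$ and $G(\cdot,x)$ are
almost periodic.
\item There are a number $\gamma\ge0$ and a continuous Hilbert norm
$\norm\cdot_*$ on $\HH$, with inner product $\langle\cdot,\cdot\rangle_*$, such
that, for some constant $C$,
\begin{equation}\label{eq:obs}
\int_0^1\norm{S(t)z}^2\,dt\le C\norm z_*^2\qquad(z\in\HH),
\end{equation}
and, for all $t\in\R$, $x\in\HH$ and $z\in\dom A$,
\begin{multline}\label{eq:diss}
2\langle z,Az+F(t,x+z)-F(t,x)\rangle_*\\
+\norm{G(t,x+z)-G(t,x)}_*^2\le-\gamma\norm z_*^2 .
\end{multline}
\end{enumerate}
For an operator, $\norm\cdot_*$ denotes the Hilbert--Schmidt norm computed with
$\norm\cdot_*$ on the target space. The norm $\norm\cdot_*$ may be strictly
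weaker than $\norm\cdot$. Under (H2), Hypothesis (H3) amounts to almost
periodicity uniformly on compact subsets of $\HH$, as assumed in \cite{RdF}, and
it implies linear growth.

A \emph{solution} on $\R$, or on a half-line $[t_0,\infty[$, is an adapted
process with continuous paths such that, for all $s\le t$ in this interval,
\[
X(t)=S(t-s)X(s)+\int_s^tS(t-r)F(r,X(r))\,dr+\int_s^tS(t-r)G(r,X(r))\,dW(r).
\]
No moment condition is imposed. We use two standard facts
\cite[Theorem 7.2 and Proposition 7.3]{DZ}. First, for Lipschitz coefficients
with linear growth, each $\xi\in\EE_{t_0}$ is the initial value of a unique
solution on $[t_0,\infty[$. Two solutions coincide on the event where their
initial values coincide. If $\xi\in\Lp p$, $p\ge2$, the moments of order $p$ of
the solution are locally bounded in time. Second, for $T>0$ and predictable $g$,
\begin{equation}\label{eq:maximal}
\E\sup_{0\le t\le T}\Bigl\lVert\int_0^tS(t-r)g(r)\,dW(r)\Bigr\rVert^4
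\le C_T\E\int_0^T\norm{g(r)}^4\,dr .
\end{equation}

\paragraph{The hull}
Assume (H2) and (H3). Let $\sigma_0=(F,G)$ and
$\vartheta_s\sigma(t,x)=\sigma(t+s,x)$. Choose a dense sequence $(x_j)_{j\ge1}$
in $\HH$. On the set of continuous pairs which satisfy (H2), consider the
complete distance
\[
d(\sigma,\sigma')=\sum_{j\ge1}2^{-j}
\Bigl(1\wedge\sup_{t\in\R}\norm{\sigma(t,x_j)-\sigma'(t,x_j)}\Bigr).
\]
By Bochner's criterion, $s\mapsto\vartheta_s\sigma_0$ is almost periodic and the
closure $\Sigma$ of its range is compact. The flow $\vartheta$ acts on $\Sigma$
by isometries and has a dense orbit, so it is minimal. Convergence in $\Sigma$
implies pointwise convergence on $\R\times\HH$. Thus all elements of $\Sigma$
satisfy the same growth bound, and they satisfy \eqref{eq:diss} if $\sigma_0$
does.

We call \emph{equation $\sigma$} the equation \eqref{eq:sde} with coefficients
$\sigma$. Its solution starting from $\xi\in\EE_0$ at time $0$ is denoted by
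$X^{\sigma,\xi}$, and we set $\varphi(t,\sigma)\xi=X^{\sigma,\xi}(t)$. We have
$(W(t+s)-W(r+s))\circ\theta_{-s}=W(t)-W(r)$. Hence, as observed in \cite{RdF},
\begin{equation}\label{eq:shift}
X\text{ solves equation }\sigma\quad\Longrightarrow\quad
\T_sX\text{ solves equation }\vartheta_s\sigma .
\end{equation}
Together with uniqueness, this gives (C1). The next lemma gives (C2).

\begin{lemma}[Continuous dependence]\label{lem:cont}
Assume (H2) and (H3). For $T>0$, the map $(\sigma,\xi)\mapsto X^{\sigma,\xi}$ is
continuous from $\Sigma\times\EE_0$ to $\Lp0(\Omega;\mathrm C([0,T];\HH))$. If
$\norm\xi_2<\infty$, the map $\sigma\mapsto X^{\sigma,\xi}(T)$ is continuous in
$\Lp2$.
\end{lemma}

\begin{proof}
For $\xi,\xi'\in\Lp4$, \eqref{eq:maximal} and Gronwall's lemma yield
\[
\E\sup_{[0,T]}\norm{X^{\sigma',\xi'}-X^{\sigma,\xi}}^4
\le C\E\norm{\xi'-\xi}^4
+C\E\int_0^T\norm{(\sigma'-\sigma)(t,X^{\sigma,\xi}(t))}^4\,dt .
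\]
The last term tends to $0$ as $\sigma'\to\sigma$, by dominated convergence. For
general $\xi_n\to\xi$ in probability, apply this estimate to the projections of
$\xi_n$ and $\xi$ on the ball of radius $R$. These converge in $\Lp4$, and the
solutions are changed only on events whose probability is small, uniformly in
$n$, when $R$ is large. The second assertion follows from the same estimate with
exponent $2$ and without the supremum, using It\^o's isometry.
\end{proof}

\begin{lemma}[Difference of two solutions]\label{lem:diff}
Assume (H2), (H3) and (H4). There is a constant $C$ such that the difference
$Z=X-Y$ of any two solutions on $[s,\infty[$ to an equation $\sigma\in\Sigma$
satisfies, for $t\ge s$,
\begin{align}
\E[\norm{Z(t)}_*^2\mid\F_s]&\le e^{-\gamma(t-s)}\norm{Z(s)}_*^2,\label{eq:d1}\\
\E[\norm{Z(s+1)}^2\mid\F_s]&\le C\norm{Z(s)}_*^2,\label{eq:d2}\\
\E[\norm{Z(t)}^2\mid\F_s]&\le Ce^{-\gamma(t-s)}\norm{Z(s)}^2.\label{eq:d3}
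\end{align}
\end{lemma}

\begin{proof}
We may take $s=0$, write $\sigma=(F,G)$, and assume by localization that $X(0)$
and $Y(0)$ are bounded. Set $f(t)=F(t,X(t))-F(t,Y(t))$ and
$g(t)=G(t,X(t))-G(t,Y(t))$.

We use the Yosida approximation, as in \cite{Ichikawa}. For large $n$, the
operators $R_n=n(n-A)^{-1}$ are uniformly bounded, and they converge strongly to
the identity. The process $Z_n=R_nZ$ takes its values in $\dom A$ and is a
strong solution of
\[
dZ_n=(AZ_n+R_nf)\,dt+R_ng\,dW .
\]
Let $f_n$ and $g_n$ be defined like $f$ and $g$, with $Y+Z_n$ in place of $X$.
By It\^o's formula and \eqref{eq:diss}, the process
$e^{\gamma t}\norm{Z_n(t)}_*^2$ is the sum of a martingale and of the integral
of a drift which is at most
\[
e^{\gamma t}\bigl(2\langle Z_n,R_nf-f_n\rangle_*
+\norm{R_ng}_*^2-\norm{g_n}_*^2\bigr).
\]
This expression tends to $0$ pointwise, and it is dominated by
$Ce^{\gamma t}\norm{Z(t)}^2$. Letting $n\to\infty$, we obtain \eqref{eq:d1}.

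Next, let $B\in\F_0$ and $h(t)=\E[\un_B\norm{Z(t)}^2]$. For $t\in[0,1]$, the
equation of $Z$ gives
\begin{equation}\label{eq:volterra}
h(t)\le3\E[\un_B\norm{S(t)Z(0)}^2]+C\int_0^th(r)\,dr .
\end{equation}
Integrating in $t$, and using \eqref{eq:obs} and Gronwall's lemma, we get
$\int_0^1h\le C\E[\un_B\norm{Z(0)}_*^2]$. Furthermore,
\[
\norm{S(1)z}^2=\int_0^1\norm{S(1-r)S(r)z}^2\,dr\le C\norm z_*^2 .
\]
Thus \eqref{eq:volterra} at $t=1$ gives \eqref{eq:d2}. Inequality \eqref{eq:d3}
follows from \eqref{eq:volterra} if $t\le1$. If $t\ge1$, it follows from
\eqref{eq:d2} on $[t-1,t]$ and \eqref{eq:d1} on $[0,t-1]$.
\end{proof}

We can now prove a criterion of Massera type. It does not use (H1), and it
allows $\gamma=0$.

\begin{theorem}[Boundedness and almost periodicity]\label{theo:massera}
Assume (H2), (H3) and (H4). The following statements about \eqref{eq:sde} are
equivalent:
\begin{enumerate}[(i)]
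\item Some solution on a half-line is bounded in probability.
\item Every solution on a half-line is bounded in probability.
\item Some solution on $\R$ is APOD.
\item Some solution $X$ on $\R$ is $\theta$-almost periodic in path space.
\end{enumerate}
In that case, $X$ can be chosen so that it is $\theta$-$\tau$-periodic for every
common period $\tau$ of $F$ and $G$, and so that it is $\theta$-almost periodic
in square mean if the solution in (i) is bounded in $\Lp2$.

If $\gamma>0$, then (i) holds with a solution which is bounded in $\Lp2$, and
$X$ is the only solution on $\R$ which is bounded in probability on
$]-\infty,0]$.
\end{theorem}

\begin{proof}
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(i) were noted after
Definition \ref{def:ap}. The implication (i)$\Rightarrow$(ii) follows from
\eqref{eq:d3}, \eqref{eq:jensen} and the continuity of paths. Assume (ii), and
let us prove (iv).

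\emph{Step 1: an invariant section.}
Let $\HH_*$ be the completion of $\HH$ for $\norm\cdot_*$, and let
$\EE_t^*=\Lp0(\Omega,\F_t;\HH_*)$. The space $\EE_0$ is dense in $\EE_0^*$. By
\eqref{eq:d1} and \eqref{eq:jensen}, each $\varphi(t,\sigma)$ extends to a
$1$-Lipschitz map from $\EE_0^*$ to $\EE_t^*$. Properties (C1) and (C2) pass to
the extensions by density, and (C3) follows from \eqref{eq:d1} and the
conditional Fatou lemma. We apply Theorem \ref{theo:section} in $\HH_*$ with
$\xi_0=0$, and obtain a continuous invariant section $u:\Sigma\to\EE_0^*$.

By \eqref{eq:d2} and \eqref{eq:jensen}, the extension of $\Phi(1,\sigma)$ maps
$\EE_0^*$ into $\EE_0$. It still satisfies \eqref{eq:d2}, so it is Lipschitz
from $\EE_0^*$ to $\EE_0$, uniformly in $\sigma$. By Lemma \ref{lem:cont} and
density, it is jointly continuous in $(\sigma,\xi)$. The identity
\begin{equation}\label{eq:smooth}
u(\sigma)=\Phi(1,\vartheta_{-1}\sigma)\,u(\vartheta_{-1}\sigma)
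\end{equation}
now shows that $u$ takes its values in $\EE_0$, and that $u:\Sigma\to\EE_0$ is
continuous.

\emph{Step 2: the solution.}
For $\sigma\in\Sigma$ and $t\in\R$, set
$Y_\sigma(t)=u(\vartheta_t\sigma)\circ\theta_t\in\EE_t$. Let $T>0$ and
$\sigma'=\vartheta_{-T}\sigma$. Invariance of $u$ gives
\[
Y_\sigma(t)=\T_TX^{\sigma',u(\sigma')}(t)\qquad(t\ge-T).
\]
Hence $Y_\sigma$ has a continuous modification, which solves equation $\sigma$
on $\R$ by \eqref{eq:shift}. By Lemma \ref{lem:cont}, the map
$\sigma\mapsto Y_\sigma$ is continuous from $\Sigma$ to
$\Lp0(\Omega;\mathrm C(\R;\HH))$. Put $X=Y_{\sigma_0}$. Then
$\T_sX=Y_{\vartheta_s\sigma_0}$ is a continuous image of the almost periodic
function $s\mapsto\vartheta_s\sigma_0$, which proves (iv). If
$\vartheta_\tau\sigma_0=\sigma_0$, then $\T_\tau X=X$.

\emph{Step 3: square mean.}
Suppose that the solution in (i) is bounded in $\Lp2$. By \eqref{eq:d3}, so is
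$X^{\sigma_0,0}$. The last assertion of Theorem \ref{theo:section} bounds $u$ in
$\Lp2(\Omega;\HH_*)$. Comparing \eqref{eq:smooth} with
$\Phi(1,\vartheta_{-1}\sigma)0$ by means of \eqref{eq:d2}, we get
$\sup_\sigma\norm{u(\sigma)}_2<\infty$.

The function $\sigma\mapsto\norm{u(\sigma)}_2$ is lower semicontinuous by
Fatou's lemma, so it has a point of continuity by Baire's theorem. Convergence
in probability together with convergence of the $\Lp2$-norms implies convergence
in $\Lp2$. Hence $u$ is $\Lp2$-continuous at that point, and for each
$\epsilon>0$ there is a nonempty open set $O\subset\Sigma$ such that $u(O)$ has
$\Lp2$-diameter at most $\epsilon$. Given $\sigma\in\Sigma$, choose $s>0$ such
that $\vartheta_{-s}\sigma\in O$, and set $\xi=u(\vartheta_{-s}\sigma)$. For
$\sigma'$ close to $\sigma$, invariance and \eqref{eq:d3} give
\[
\norm{u(\sigma')-u(\sigma)}_2\le C\epsilon
+\norm{\Phi(s,\vartheta_{-s}\sigma')\xi-\Phi(s,\vartheta_{-s}\sigma)\xi}_2 ,
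\]
where $C$ does not depend on $s$. The last term tends to $0$ as
$\sigma'\to\sigma$, by Lemma \ref{lem:cont}. So $u$ is continuous in $\Lp2$ on
the compact space $\Sigma$.

It follows that the variables $\norm{\T_sX(t)}^2$ are uniformly integrable, and
that $(t,s)\mapsto\T_sX(t)$ is continuous in $\Lp2$. Moreover,
\[
\norm{\T_\tau X(t)-X(t)}_2
=\norm{u(\vartheta_{t+\tau}\sigma_0)-u(\vartheta_t\sigma_0)}_2 ,
\]
and $t\mapsto u(\vartheta_t\sigma_0)$ is almost periodic in $\Lp2$. Thus $X$ is
$\theta$-almost periodic in square mean.

\emph{Step 4: the case $\gamma>0$.}
Let $X_j$ be the solution starting from $0$ at the integer time $j\ge0$. We have
$\norm{X_j(t)}_2\le C$ for $t\in[j,j+1]$. By \eqref{eq:d3},
$\norm{X_j(t)-X_{j+1}(t)}_2\le Ce^{-\gamma(t-j-1)/2}$ for $t\ge j+1$. Summing
over $0\le j<\lfloor t\rfloor$ shows that $X_0$ is bounded in $\Lp2$. Finally,
if $X$ and $Y$ are solutions on $\R$ which are bounded in probability on
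$]-\infty,0]$, then \eqref{eq:d3} and \eqref{eq:jensen} give
\[
\dz(X(t),Y(t))\le\E\bigl(Ce^{-\gamma(t-s)/2}\norm{X(s)-Y(s)}\wedge1\bigr),
\]
which tends to $0$ as $s\to-\infty$.
\end{proof}

It remains to find a norm which satisfies (H4) without any loss on the
constants. Recall that $\Delta=2\delta-2Ma-M^2b^2$.

\begin{lemma}[An adapted norm]\label{lem:norm}
Assume (H1), (H2) and $\Delta\ge0$. Then (H4) holds with $\gamma=\Delta$ and
\[
\norm z_*^2=\mu\int_0^\infty e^{(2\delta-\mu)r}\norm{S(r)z}^2\,dr,
\qquad\mu=Ma+M^2b^2 .
\]
\end{lemma}

\begin{proof}
Inequality \eqref{eq:obs} is clear, and (H1) gives $\norm z_*\le M\norm z$. For
$z\in\dom A$, an integration by parts yields
\[
2\langle z,Az\rangle_*
=\mu\int_0^\infty e^{(2\delta-\mu)r}\frac d{dr}\norm{S(r)z}^2\,dr
=-\mu\norm z^2-(2\delta-\mu)\norm z_*^2 .
\]
Let $f$ and $g$ be the increments of $F$ and $G$ in \eqref{eq:diss}. Then
\[
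2\langle z,f\rangle_*\le2Ma\norm z_*\norm z\le Ma\bigl(\norm z_*^2+\norm z^2\bigr),
\qquad\norm g_*^2\le M^2b^2\norm z^2 .
\]
When we add these three relations, the terms in $\norm z^2$ cancel. What remains
is $-(2\delta-\mu-Ma)\norm z_*^2=-\Delta\norm z_*^2$.
\end{proof}

\begin{theorem}[Almost periodic solutions in the optimal range]\label{theo:main}
Assume (H1), (H2) and (H3).
\begin{enumerate}[(a)]
\item If $2Ma+M^2b^2<2\delta$, then \eqref{eq:sde} has a unique solution $X$ on
$\R$ which is bounded in probability. This solution is $\theta$-almost periodic
in square mean and in path space, hence APPD. Any solution $Y$ on $[s,\infty[$
satisfies
\[
\E[\norm{Y(t)-X(t)}^2\mid\F_s]\le Ce^{-\Delta(t-s)}\norm{Y(s)-X(s)}^2
\qquad(t\ge s).
\]
\item If $2Ma+M^2b^2\le2\delta$, then \eqref{eq:sde} has a $\theta$-almost
periodic solution if, and only if, it has a solution on a half-line which is
bounded in probability. One can then find a solution $X$ which is
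$\theta$-almost periodic in path space, hence APPD. If the given solution is
bounded in $\Lp2$, then $X$ is also $\theta$-almost periodic in square mean.
\end{enumerate}
In both cases, $X$ is $\theta$-$\tau$-periodic if $F$ and $G$ are
$\tau$-periodic, and it is $\theta$-stationary if they do not depend on time.
\end{theorem}

\begin{proof}
Combine Lemma \ref{lem:norm}, Theorem \ref{theo:massera} and \eqref{eq:d3}.
\end{proof}

For example, if $F$ and $G$ are bounded, (H1) shows that the solution starting
from $0$ is bounded in $\Lp2$. A $\theta$-almost periodic solution then exists
in the whole closed range $\Delta\ge0$. The limit case includes the scalar
equation $dX=(-X+\sin X+f(t))\,dt+dW$, for any almost periodic function $f$.

In \cite{RdF}, the Lipschitz condition is expressed by a single constant. We
obtain the exact threshold for this formulation too.

\begin{corollary}[A single Lipschitz constant]\label{cor:joint}
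Assume (H1) with $M=1$, (H3), and
\[
\norm{F(t,x)-F(t,y)}+\norm{G(t,x)-G(t,y)}\le\mathfrak h\norm{x-y}.
\]
If $\mathfrak h<\min(\delta,\sqrt{2\delta})$, the conclusion of Theorem
\ref{theo:main}(a) holds, with
$\gamma=2\delta-\max(2\mathfrak h,\mathfrak h^2)$ in place of $\Delta$. If
$\mathfrak h\le\min(\delta,\sqrt{2\delta})$, the conclusion of Theorem
\ref{theo:main}(b) holds. Neither range can be enlarged.
\end{corollary}

\begin{proof}
We have $\langle z,Az\rangle\le-\delta\norm z^2$ on $\dom A$. By convexity,
$2\alpha+\beta^2\le\max(2\mathfrak h,\mathfrak h^2)$ whenever $\alpha,\beta\ge0$
and $\alpha+\beta\le\mathfrak h$. So (H4) holds with the original norm, and
Theorem \ref{theo:massera} applies. Optimality follows from the counterexamples
of Section \ref{sec:optimal}, with $(a,b)=(\mathfrak h,0)$ or
$(0,\mathfrak h)$.
\end{proof}

\begin{remark}
In the January 2020 version of \cite{RdF}, the smallness condition is printed as
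$2\mathfrak h^2(1+\frac1{2\delta})<1$. For $\delta\ge1/2$, this is strictly
stronger than the condition of Corollary \ref{cor:joint}. For $\delta<1/2$, it
is not sufficient: it allows $\mathfrak h=\delta$, and the equation
$\dot x=-\delta x+(\delta x+1)$ has no bounded solution. The fixed point
argument of \cite{RdF} actually gives the condition
$2\mathfrak h^2(\frac1{\delta^2}+\frac1{2\delta})<1$, in agreement with
\cite{KMRF}. This is strictly stronger than ours for every $\delta$.
\end{remark}

\section{Optimality}\label{sec:optimal}

Fix $M\ge1$, $\delta>0$ and $a,b\ge0$. Both counterexamples are direct sums of
equations in $\mathbb C^2$, viewed as a real Hilbert space. We take
$\mathbb U=\R^3$ and $Q=\mathrm{Id}$. We write $\beta=W_1$ and
$\beta'=W_2+iW_3$.

\paragraph{The basic block}
Let $v=(1,0)$ and $w=(M^{-1},\sqrt{1-M^{-2}})$. Using the Hermitian product of
$\mathbb C^2$, set
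\[
\Pi x=M\langle x,w\rangle v,\qquad Nx=\langle x,v\rangle w .
\]
Then $\Pi$ is a projection onto $\mathbb Cv$, and $\norm\Pi=M$, $\norm N=1$,
$\Pi Nv=Mv$. For $\ell>0$, the operator
$A_\ell=-\delta\,\mathrm{Id}-\ell(\mathrm{Id}-\Pi)$ generates the semigroup
\[
S_\ell(t)=e^{-\delta t}\bigl(e^{-\ell t}\,\mathrm{Id}+(1-e^{-\ell t})\Pi\bigr),
\qquad\norm{S_\ell(t)}\le Me^{-\delta t}.
\]
Given continuous functions $\chi:\R\to[0,1]$ and $f:\R\to\R$, and a number
$\epsilon\ge0$, consider the following equations, in $\mathbb C^2$ and in
$\mathbb C$ respectively:
\begin{align}
dX&=(A_\ell X+a\chi NX+fv)\,dt+ib\chi NX\,d\beta+\epsilon v\,d\beta',
\label{eq:block}\\
dY&=((Ma\chi-\delta)Y+f)\,dt+iMb\chi Y\,d\beta+\epsilon\,d\beta'.
\label{eq:scalar}
\end{align}

\begin{lemma}\label{lem:block}
If $X$ and $Y$ start from $0$ at time $t_0$, then
$\norm{X(t)-Y(t)v}_2\to0$ as $\ell\to\infty$, uniformly for $t$ in compact
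subsets of $[t_0,\infty[$.
\end{lemma}

\begin{proof}
Since $\Pi v=v$ and $\Pi Nv=Mv$, the process $Yv$ satisfies the mild form of
\eqref{eq:block} with $e^{-\delta t}\Pi$ in place of $S_\ell(t)$. We have
$S_\ell(t)-e^{-\delta t}\Pi=e^{-(\delta+\ell)t}(\mathrm{Id}-\Pi)$. Hence, on a
compact interval,
\[
\norm{X(t)-Y(t)v}_2^2\le\frac C\ell+C\int_{t_0}^t\norm{X(r)-Y(r)v}_2^2\,dr ,
\]
with $C$ independent of $\ell$. We conclude by Gronwall's lemma.
\end{proof}

Now take a sequence of such blocks, with data $(\ell_n,\chi_n,f_n,\epsilon_n)$,
$n\ge1$. Suppose that each $\chi_n$ and each $f_n$ is periodic, and that
$\sum_n(\epsilon_n^2+\sup f_n^2)<\infty$. The direct sum of these blocks is an
equation of the form \eqref{eq:sde} in $\HH=\bigoplus_{n\ge1}\mathbb C^2$, with
affine coefficients. It satisfies (H1) and (H2) with the constants
$M,\delta,a,b$. It also satisfies (H3), since, for fixed $x$, the functions
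$F(\cdot,x)$ and $G(\cdot,x)$ are uniform limits of finite sums of continuous
periodic functions.

\begin{counterexample}[No bounded solution]\label{cex:critical}
\emph{If $2Ma+M^2b^2\ge2\delta$, there is an autonomous equation satisfying
(H1)--(H3) for which no solution on a half-line is bounded in probability.}

Decreasing $a$ and $b$ if necessary, we may assume that $\Delta=0$, that is,
$Ma-\delta=-M^2b^2/2$. Take $\chi_n=1$, $f_n=0$ and $\epsilon_n=2^{-n}$. By
It\^o's formula, the solution of \eqref{eq:scalar} starting from $0$ at time $0$
is
\[
Y_n(t)=\epsilon_ne^{iMb\beta(t)}\int_0^te^{-iMb\beta(r)}\,d\beta'(r).
\]
The integral is a planar Brownian motion, by L\'evy's characterization. We can
thus choose $t_n>0$ such that $\prob(|Y_n(t_n)|\ge n+1)\ge3/4$. By Lemma
\ref{lem:block}, we can then choose $\ell_n$ such that the solution $X_n$ of the
$n$th block, starting from $0$, satisfies
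$\norm{X_n(t_n)-Y_n(t_n)v}_2\le1/2$. The solution $X=(X_n)$ of the direct sum
satisfies $\prob(\norm{X(t_n)}\ge n)\ge1/2$ for every $n$. So it is not bounded
in probability. By Lemma \ref{lem:norm} and the equivalence of (i) and (ii) in
Theorem \ref{theo:massera}, no solution on a half-line is.
\end{counterexample}

\begin{counterexample}[A bounded solution, but no almost periodic one]
\label{cex:super}
\emph{If $2Ma+M^2b^2>2\delta$, there is an equation satisfying (H1)--(H3) which
has a solution on $\R$ bounded in $\Lp2$, but no APOD solution.}

We take $\epsilon_n=0$. Each block will amplify a very small forcing term to
size $1$ at rare times, and these times will differ from block to block. Let
$\lambda=-\Delta/2>0$ and $\kappa=\min(\lambda,\delta)$. Below, $C$ does not
depend on $n$.

\emph{Step 1: one peak.}
Fix $n$ and set $L=n+2$. Let $\chi:\R\to[0,1]$ be continuous, supported in
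$[-L,0]$, and equal to $1$ on $[-L+1,-1]$. Let $f(t)=c_n\psi(t+L+1)$, where
$\psi\ge0$ is a fixed nonzero continuous function supported in $[0,1]$. Let
$\widehat X$ and $Y$ solve \eqref{eq:block} and \eqref{eq:scalar}, starting from
$0$ at time $-L-1$. On $[-L-1,-L]$, the function $Y$ is deterministic. After
time $-L$, It\^o's formula gives
\[
d|Y|^2=2\bigl(Ma\chi+\tfrac12M^2b^2\chi^2-\delta\bigr)|Y|^2\,dt .
\]
So $|Y|$ is deterministic. Its growth rate lies in $[-\delta,\lambda]$, and
equals $\lambda$ on $[-L+1,-1]$. Choose $c_n>0$ such that $|Y(0)|=1$. Then
$c_n\le Ce^{-\lambda L}$, and $|Y(t)|\le Ce^{\lambda t}$ on $[-L-1,0]$. By Lemma
\ref{lem:block}, we can choose $\ell_n$ such that
\begin{equation}\label{eq:peak}
\norm{\widehat X(t)-Y(t)v}_2\le e^{\lambda t}/8\qquad(-L-1\le t\le0).
\end{equation}
In particular $\norm{\widehat X(0)}_2\le2$. For $t\ge0$, we have
$\widehat X(t)=S_{\ell_n}(t)\widehat X(0)$. Therefore
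\begin{equation}\label{eq:profile}
\norm{\widehat X(t)}_2\le Ce^{-\kappa|t|}\qquad(t\ge-L-1).
\end{equation}

\emph{Step 2: periodic repetition.}
Let $r_n$ be a large integer, with $r_n>r_{n-1}$, and let
$T=2^{r_n+1}>L+1$. Let $D_n$ be the set of odd multiples of $2^{r_n}$. The sets
$D_n$ are pairwise disjoint subsets of $\mathbb Z$. The data of the $n$th block
are $\ell_n$ and the $T$-periodic functions
\[
\chi_n(t)=\sum_{p\in D_n}\chi(t-p),\qquad f_n(t)=\sum_{p\in D_n}f(t-p).
\]
Note that $\sum_n\sup f_n^2<\infty$.

By Gronwall's lemma, there is $\Lambda\ge1$, independent of $r_n$, such that the
difference $Z$ of two solutions of this block satisfies
$\E[\norm{Z(t)}^2\mid\F_s]\le\Lambda^2\norm{Z(s)}^2$ for $0\le t-s\le L+1$. For
$p\in D_n$, the equation reduces to $\dot X=A_{\ell_n}X$ on $[p,p+T-L-1]$.
Setting $s=p-L-1$, we get
\begin{equation}\label{eq:period}
\E[\norm{Z(s+T)}^2\mid\F_s]\le q^2\norm{Z(s)}^2,
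\qquad q=\Lambda Me^{-\delta(T-L-1)} .
\end{equation}
We choose $r_n$ so large that $4\Lambda Mq\le2^{-n-3}$.

The period map $X(s)\mapsto X(s+T)\circ\theta_{-T}$ is a $q$-contraction of
$\Lp2(\Omega,\F_s;\mathbb C^2)$, and the image of $0$ has norm at most $2q$. So
its fixed point has norm at most $4q$. This fixed point defines a
$\theta$-$T$-periodic solution $X_n$ of the block on $\R$. By \eqref{eq:period}
and \eqref{eq:jensen}, $X_n$ is the only solution on $\R$ which is bounded in
probability. Comparing it with the solution which starts from $0$ at time
$p-L-1$, we obtain, for $p\in D_n$ and $p-L-1\le t\le p+T-L-1$,
\begin{equation}\label{eq:close}
\norm{X_n(t)-\widehat X(t-p)\circ\theta_p}_2\le4\Lambda Mq\le2^{-n-3}.
\end{equation}

\emph{Step 3: the direct sum.}
Fix $t\in\R$. By \eqref{eq:profile} and \eqref{eq:close}, for each $n$ there is
$p_n\in D_n$ such that $\norm{X_n(t)}_2\le Ce^{-\kappa|t-p_n|}+2^{-n-3}$. The
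integers $p_n$ are distinct, so
\[
\sum_n\norm{X_n(t)}_2^2\le2C^2\sum_{p\in\mathbb Z}e^{-2\kappa|t-p|}+1 ,
\]
which is bounded uniformly in $t$. Thus $X=(X_n)$ is an $\HH$-valued process,
bounded in $\Lp2$. It satisfies the mild equation block by block, so its
continuous modification is a solution of the direct sum. By Step 2, it is the
only solution on $\R$ which is bounded in probability.

For $p\in D_n$, \eqref{eq:peak} and \eqref{eq:close} show that $X_n(p)$ lies
within $\Lp2$-distance $1/4$ of a random unit vector. Hence
\[
\prob\bigl(\norm{X_n(p)}\ge1/2\bigr)\ge3/4\qquad(n\ge1,\ p\in D_n).
\]
On a compact subset of $\HH$, the $n$th component tends to $0$ uniformly as
$n\to\infty$. So the laws of the $X(t)$ are not uniformly tight, and $X$ is not
APOD. Any APOD solution would be bounded in probability, hence equal to $X$.
Therefore there is none.
\end{counterexample}

\begin{remark}
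Counterexample \ref{cex:critical} shows that part (a) of Theorem \ref{theo:main}
holds for all equations with constants $(M,\delta,a,b)$ exactly when $\Delta>0$.
Counterexample \ref{cex:super} shows that the criterion of part (b) holds for all
of them exactly when $\Delta\ge0$. For a particular generator $A$, another norm
in (H4) may give a larger range, and we do not determine the best range for each
individual $A$.
\end{remark}

\end{document}
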